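\documentclass[aps,prb,onecolumn,notitlepage]{revtex4-1}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Cin}{\operatorname{Cin}}

\begin{document}

\title{Higher-order level spacings beyond the Wigner surmise:\\
a spheroidal law with uniform error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The distribution $P_n(s)$ of the higher order spacing $E_{i+n}-E_i$ is studied
in the bulk of large random matrices with arbitrary Dyson index $\beta>0$. We
prove that it is approximated by
$s^{n-1}e^{-s}\exp[\frac{\beta}{2}\int^s\lambda_n(u)\,du/u]$, where $\lambda_n$
is a prolate spheroidal eigenvalue. The formula has no fitted parameter, and
one error bound covers all orders $n$ and all spacings $s$. The error is
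$O([\beta\ln(n+1)]^{-1/3})$, both in total variation and relative to the
exponent in the tails. The formula is thus asymptotically exact at large order
for every $\beta$, and at large $\beta$ for every order, including nearest
neighbors. No generalized Wigner-Dyson distribution has this accuracy.
\end{abstract}

\maketitle

\section{Introduction}

Random matrix theory describes the local fluctuations of chaotic spectra with a
single parameter, the Dyson index $\beta$. The values $\beta=1,2,4$ correspond
to the Gaussian orthogonal, unitary and symplectic ensembles~\cite{Mehta}.
Other positive values are used, for example, to model the many-body
localization transition~\cite{Buijsman}. Correlations beyond neighboring levels
are measured directly by the density $P_n(s)$ of the spacing $E_{i+n}-E_i$. We
take the mean level density to be one, so that $P_n$ has mean $n$.

The usual closed formula for $P_n$ is the generalized Wigner-Dyson distribution
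\begin{equation}
P_n(s)\approx \mathrm{const}\cdot s^{\alpha}e^{-\mathrm{const}\cdot s^2},\qquad
\alpha=\frac{n(n+1)}{2}\beta+n-1 .
\label{GWD}
\end{equation}
It was proposed by Abul-Magd and Simbel~\cite{Magd}. Rao~\cite{Rao} obtained it
from $(n+1)\times(n+1)$ matrices, together with the law
$s^{n-1}e^{-s}/(n-1)!$ for uncorrelated levels. That derivation gives no error
estimate, either for the use of a small matrix or for the Gaussian factor.
Shir, Martinez-Azcona and Chenu~\cite{Shir} observed that Eq.~(\ref{GWD})
misses the logarithmic growth of the variance~\cite{French}. They kept its form
and refitted $\alpha$ to the variance, which gives a better surmise.

For $\beta=1,2,4$ there are exact Fredholm determinant formulas~\cite{Mehta}.
For general $\beta$ the rigorous asymptotic results concern separate regions of
the $(n,s)$ plane, each at fixed $\beta$. Valk\'o and Vir\'ag~\cite{VVgap} found
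the probability of a long empty interval, and Liu and Zhang~\cite{Liu} treated
any fixed number of levels in the interval, including the constant factor.
Holcomb and Valk\'o~\cite{Holcomb} proved a large deviation principle for a
number of levels proportional to the length, the regime of the Coulomb fluid
picture~\cite{Dyson,Fogler}. Nikeghbali~\cite{Nik} obtained precise asymptotics
for $P_n(s)$ in terms of counting probabilities when $|s-n|=O(\ln n)$.

In this work we find one formula for $P_n(s)$ and prove an error bound for it
at all $n$ and $s$, uniformly as $\beta\to\infty$. The number $n(n+1)$ in
Eq.~(\ref{GWD}) is an eigenvalue of the Legendre equation, and we show that it
should be replaced by an eigenvalue of the spheroidal equation, which depends
on $s$. References~[\onlinecite{Liu}] and~[\onlinecite{Nik}] give finer
information inside their own regions. To our knowledge, no earlier
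approximation of the density has a proven error on the whole half-line, and the
limit $\beta\to\infty$ of $\beta^{-1}\ln P_n(s)$ is new even for $n=1$.

The proof uses three classical ideas: the electrostatics of
Stieltjes~\cite{Szego}, the phase function of Milne~\cite{Milne}, and loop
equations~\cite{Johansson}, which are also the tool of
Ref.~[\onlinecite{Liu}]. The new step is to choose the test function in the
loop equation as a nonlinear function of the resolvent, so that the error terms
are bounded for every configuration of levels. Spheroidal functions already
appear in Gaudin's solution~\cite{Gaudin}, but there they have order zero and
diagonalize the sine kernel.

Section~\ref{bulk} defines $P_n$ and collects its elementary properties. The
result is stated in Sec.~\ref{law} and derived in
Secs.~\ref{ode}--\ref{point}. Section~\ref{compare} compares it with the
Wigner-like surmises, and Sec.~\ref{conclusion} concludes.

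\section{Level Spacings in the Bulk}
\label{bulk}

The Gaussian and circular $\beta$ ensembles have the same bulk limit, the
$\mathrm{Sine}_\beta$ process~\cite{KS,VV,Nakano}. We use the circular one. Its
levels $E_0<\dots<E_{N-1}<E_0+N$ lie on a circle of length $N$, with density
proportional to $\prod_{j<k}\sin^\beta[\pi(E_k-E_j)/N]$. Put $S=E_n-E_0$, and
let $\mathcal N(x)$ be the number of levels in an interval of length $x$.
Counting the intervals $[E_j,E_{j+n}]$ contained in it gives
$\langle(x-S)_+\rangle=\langle(\mathcal N(x)-n)_+\rangle$. Since
$\langle S\rangle=n$ and $\langle\mathcal N(x)\rangle=x$, this is equivalent to
\begin{equation}
\langle(S-x)_+\rangle=\langle(n-\mathcal N(x))_+\rangle .
\label{count}
\end{equation}
The right side converges as $N\to\infty$, hence so does the law of $S$.
Marginals of log-concave densities are log-concave~\cite{Prekopa}, so this law
and its limit are log-concave with mean $n$. For $n=1$, Eq.~(\ref{count}) is the
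gap probability, and the theorem of Ref.~[\onlinecite{VVgap}] gives in the limit
\begin{equation}
\ln\langle(S-x)_+\rangle=-\frac{\beta\pi^2x^2}{16}+O(x),\qquad x\to\infty
\quad(n=1).
\label{gap}
\end{equation}
The limit law therefore has unbounded support for every $n$. Being log-concave,
it has a density, and this density is $P_n$.

Define
\[
K(z)=\frac{\pi}{N}\cot\frac{\pi z}{N},\qquad F_j=\sum_{k\ne j}K(E_j-E_k).
\]
The joint density vanishes when two levels meet. For a translation invariant
vector field $w$ that is $C^1$ up to the boundary, integration by parts gives
the loop equation
\begin{equation}
\Big\langle \dv w+\beta\sum_jF_jw_j\Big\rangle=0 .
\label{ibp}
\end{equation}

As a first application, let $\bar E$ be the average of $E_0,\dots,E_n$. Take
$w_i=\varphi(S)(E_i-\bar E)$ for $i\le n$ and $w_i=0$ otherwise, with
$\varphi\ge0$. Each pair among $E_0,\dots,E_n$ contributes at most $\varphi$ to
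$\sum F_iw_i$, because $xK(x)\le1$. Each other level $E_j$ contributes a
nonpositive amount, because $K(x-E_j)$ decreases on $[E_0,E_n]$. Thus
$\langle S\varphi'+(\alpha+1)\varphi\rangle\ge0$, which means that
\begin{equation}
s^{-\alpha}P_n(s)\ \text{is nonincreasing.}
\label{mono}
\end{equation}
In particular $P_n$ is positive and continuous on $(0,\infty)$.

\section{Higher Order Level Spacings}

\subsection{The Spheroidal Law}
\label{law}

Let $\lambda_n(s)$ be the $n$th eigenvalue of
\begin{equation}
f''+\Big[\pi^2+\frac{\lambda}{x(s-x)}\Big]f=0,\qquad f(0)=f(s)=0,
\label{sph}
\end{equation}
so that $f$ has $n-1$ zeros in $(0,s)$. With $x=s(1+u)/2$, the function
$f/\sqrt{1-u^2}$ solves the prolate spheroidal equation of order one. In the
notation of Ref.~[\onlinecite{DLMF}], $\lambda_n(s)=\lambda_n^1(\gamma^2)$ with
$\gamma=\pi s/2$. It is analytic in $s$ and satisfies
\begin{equation}
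\lambda_n(0)=n(n+1),\qquad \lambda_n(n)=0,\qquad
\lambda_n(s)=-\gamma^2+(2n-1)\gamma+O(1)\quad(s\to\infty).
\label{values}
\end{equation}
The middle value comes from $f=\sin\pi x$. The other two are in Secs.~30.3 and
30.9 of Ref.~[\onlinecite{DLMF}]. We define
\begin{equation}
V_n(s)=-\frac12\int_n^s\lambda_n(u)\frac{du}{u},\qquad
W_n(s)=\frac{s^{n-1}e^{-s}e^{-\beta V_n(s)}}
{\int_0^\infty u^{n-1}e^{-u}e^{-\beta V_n(u)}\,du}.
\label{W}
\end{equation}
At $\beta=0$ this is the exact law of uncorrelated levels. As $s\to0$ it
behaves as $s^\alpha$, with the exponent of Eq.~(\ref{GWD}).

The choice of $V_n$ has an electrostatic motivation, which the proof does not
use. At every zero of $f$ on the real line, other than $0$ and $s$, we have
$f''=0$. This is the Stieltjes condition for logarithmic charges in
equilibrium. The two charges pinned at $0$ and $s$ are pushed apart with force
$\lambda_n/2s$, so $V_n$ is the work needed to hold them at distance $s$.

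\begin{theorem}
Let $\beta>0$ and $n\ge1$, and put
\[
\eps=[\beta\ln(n+1)]^{-1/3},\qquad
\omega_n(s)=\frac{|s-n|}{\ln\big(2+\frac{n}{1+|s-n|}\big)}
+n\ln_+\frac{n}{2s},
\]
where $\ln_+=\max(\ln,0)$. Then for every $s>0$,
\begin{equation}
\Big|\ln\frac{P_n(s)}{W_n(s)}\Big|\le C\,[\eps+\omega_n(s)]
\le C'\eps\,[1+\beta V_n(s)],
\label{main}
\end{equation}
and
\begin{equation}
\int_0^\infty|P_n(s)-W_n(s)|\,ds\le C\eps .
\label{TV}
\end{equation}
The constants depend only on $\beta$ and stay bounded as $\beta\to\infty$.
\end{theorem}

We write $X\lesssim X'$ for $|X|\le CX'$, and $X\asymp X'$ when this holds in
both directions. The constants in Sec.~\ref{ode} are absolute. Those in
Secs.~\ref{loop} and~\ref{point} depend only on $\min(\beta,1)$, except in the
last step of Sec.~\ref{point}.

We first record some bounds on $\lambda_n$. With $\xi=x/s$, it is the $n$th
min-max value of
\begin{equation}
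\int_0^1\big(f_\xi^2-\pi^2s^2f^2\big)d\xi\Big/
\int_0^1\frac{f^2\,d\xi}{\xi(1-\xi)} .
\label{ray}
\end{equation}
Hence $-\pi^2s/2\le\lambda_n'\le0$, and $\kappa(s)=\lambda_n(s)/s$ is
decreasing. So $V=V_n$ is convex, with $V'=-\kappa/2$ and minimum $V(n)=0$, and
$\kappa>-\pi^2s/4$. Put $M=1+|\kappa|$ and $\ell=\min(1,s/n)$. For $s\le n/2$
we have $n^2/3\le\lambda_n\le2n^2$, and for $s\ge n/2$ we have $M\lesssim s$.
It follows that
\begin{equation}
|\kappa'|\lesssim1+|\kappa|/s\lesssim\ell^{-2},\qquad Ms\ge n/3,\qquad
\ell\asymp\min\big(1,\sqrt{s/M}\big).
\label{elem}
\end{equation}

\subsection{The Spheroidal Equation in the Complex Plane}
\label{ode}

For the moment let $\kappa\ge-\pi^2s/4$ be a free real parameter, with
$M=1+|\kappa|$. Place the endpoints at $E_0=0$ and $E_n=s$, and write
\[
\frac1{m(z)}=\frac1{z-E_0}+\frac1{E_n-z},\qquad Q=\pi^2+\frac\kappa m .
\]
Since $Q-\pi^2=O(|z|^{-2})$, the equation $\chi''+Q\chi=0$ has a unique solution
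with $\chi\sim e^{i\pi z}$ as $\Im z\to\infty$, and it depends holomorphically
on the parameters. The functions $\eta=\chi'/\chi$ and $b=\partial_\kappa\eta$
satisfy
\begin{equation}
\eta'+\eta^2+Q=0,\qquad b'+2\eta b=-1/m .
\label{ric}
\end{equation}
Let $\Gamma$ be the path $0\to is\to s+is\to s$ along three sides of a square.
For $z\in\Gamma$ put
\[
Y=\Im z,\qquad \rho=\sqrt{1+|\kappa|/Y},\qquad R=\rho+1/Y,\qquad
r=|\kappa|+Y+Y^{1/8},\qquad T=\rho/r .
\]

\begin{lemma}\label{L1}
On $\Gamma$ we have $\chi\ne0$ and $\Im\eta\ge0$. For fixed $j,k,l\ge0$,
\begin{equation}
\partial_{E_0}^j\partial_{E_n}^k\partial_\kappa^l\,\eta
\lesssim\rho\,|z-E_0|^{-j}|z-E_n|^{-k}r^{-l}.
\label{cauchy}
\end{equation}
\end{lemma}

\begin{proof}
Consider the ray $z'=z+it$, $t\ge0$, and let $Y'=Y+t$. On it
$|m|\asymp Y'(1+Y'/s)$, $0\le\Re(1/m)\le1/s$, and $\Im(1/m)$ does not change
sign. Hence $\Re Q\ge3\pi^2/4$ and $|Q|\asymp1+|\kappa/m|\lesssim\rho^2$.
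Moreover, the number $1$ and all values of $Q$ lie in one quadrant.

The function $g(t)=\chi(z+it)$ solves $g''=Qg$. For any decaying $g_0$ this
gives
\begin{equation}
-g'(0)\,\overline{g_0(0)}=\int_0^\infty(g'\bar g_0'+Qg\bar g_0)\,dt .
\label{energy}
\end{equation}
Let $\mathcal E(g)=\int(|g'|^2+|Q||g|^2)dt$. Taking $g_0=g$ gives
$|g'(0)g(0)|\ge\mathcal E(g)/\sqrt2$, so we may normalize $g(0)=1$. Then
$-g'(0)=-i\eta$, and the real part of Eq.~(\ref{energy}) gives $\Im\eta\ge0$.
Taking $g_0=(1-\rho t)_+$ gives
$|\eta|^2\le\mathcal E(g)\mathcal E(g_0)\lesssim|\eta|\rho$. Thus
$\eta\lesssim\rho$.

Now move each endpoint $E_e$ by a complex amount of size at most $c|z-E_e|$,
and move $\kappa$ by at most $cr$. On the ray, $1/m$ changes by
$O(c\min(1/Y',s/Y'^2))=O(c/|m|)$, so $Q$ changes by $\delta Q=O(cr/|m|)$. Here
$(|\kappa|+Y)/|m|\lesssim|Q|$. The H\"older and Sobolev inequalities give
$Y^{1/8}\int|g|^2dt/Y'\lesssim\|g\|_{16}^2\lesssim\mathcal E(g)$. For a small
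absolute $c$ we therefore have $\int|\delta Q||g|^2\le\mathcal E(g)/2$ for all
$g$. Since $1/2<1/\sqrt2$, the preceding argument still gives $\chi(z)\ne0$ and
$\eta\lesssim\rho$. Cauchy's estimates on this polydisc prove
Eq.~(\ref{cauchy}).
\end{proof}

In particular $b\lesssim T$. By translation invariance, each derivative in $z$
costs a factor $1/Y$. On $\Gamma$ we have $\Im(\eta+i\sqrt Q)\gtrsim\rho$ and
$T\le1/(Y\rho)$, so Eq.~(\ref{ric}) yields
\begin{equation}
\eta=i\sqrt Q+O(1/Y),\qquad b=\frac{i}{2m\sqrt Q}+O\big((Y\rho)^{-2}\big).
\label{wkb}
\end{equation}

We shall need several elementary integrals. Let $\Gamma_<$ be the part of
$\Gamma$ with $Y\le1/M$, let $\Gamma_>$ be the rest, and define
\[
L=\ln\big(1+\sqrt{s/M}\big),\qquad
J=\frac1M+\int_{\Gamma_>}\frac{|dz|}{(Y\rho)^2}.
\]
On $\Gamma_>$ we have $(Y\rho)^2\asymp Y(Y+M)\ge1$ and $r\ge Y\rho^2$. On
$\Gamma_<$ both $T$ and $T/r$ are $O((MY)^{-3/4})$, as one sees separately for
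$|\kappa|\le1$ and $|\kappa|\ge1$. With respect to $|dz|$ this gives
\begin{gather}
\int_{\Gamma_<}\rho+\int_{\Gamma_>}\frac1{Y^2\rho}
+\int_\Gamma\frac{\rho}{(YR)^2}+\int_\Gamma\frac Tr\lesssim1,\qquad
\int_\Gamma T\lesssim\frac1M+L,
\label{int1}\\
\int_\Gamma\frac{T}{YR}+\int_\Gamma\frac{\rho}{Y^2R^3}\lesssim J
\lesssim\frac{\ln[2+M\min(M,s)]}{M}.
\label{int2}
\end{gather}
If $Ms\ge1/3$, then
\begin{equation}
J\lesssim L/\ln(2+Ms).
\label{JL}
\end{equation}
For $M\ge s$ this follows from $\ln^2(2+Ms)\lesssim\sqrt{Ms}$. For $M\le s$ it
follows from $\ln(2+Ms)\lesssim L\ln(2+M)$.

Finally, define $A(s,\kappa)=\Im\int_\Gamma b\,dz$. By Eq.~(\ref{wkb}),
\begin{equation}
A(s,\kappa)=\Re\int_{\Gamma_>}\frac{dz}{2m\sqrt Q}+O(J).
\label{Awkb}
\end{equation}

\begin{lemma}\label{L2}
Let $\kappa=\lambda_n(s)/s$ and $A(s)=A(s,\kappa(s))$. Then
\[
\Im\int_\Gamma\eta\,dz=n\pi,\qquad A(s)\asymp L\gtrsim\ell,\qquad
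A'(s)\lesssim1 .
\]
\end{lemma}

\begin{proof}
On the ray above $s/2$ the function $Q$ is positive. By Eq.~(\ref{energy}) we
may normalize $\chi(s/2)=1$. The Wronskian $\mathcal W=\Im(\chi'\bar\chi)$ is
constant on $(0,s)$, and it equals the minimum of $\mathcal E(g)$ on this ray
subject to $g(0)=1$. In particular $\mathcal W>0$.

Let $f$ solve Eq.~(\ref{sph}) with $f'(0)=1$. The function $\chi$ is continuous
at $0$ and $s$. It does not vanish there, since otherwise it would be a
multiple of the real function $f$. Comparing Wronskians gives
\begin{equation}
\Im\frac{\chi(x)}{\chi(0)}=\frac{\mathcal W}{|\chi(0)|^2}f(x),\qquad
0\le x\le s .
\label{milne}
\end{equation}
The argument of $\chi$ increases along $[0,s]$, and $f$ has $n-1$ interior
zeros, so the total increase is $n\pi$. Inside the square $\chi$ has no zeros.
Indeed, on each vertical ray either $Q>0$ or $\Im Q$ has a strict constant
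sign, and Eq.~(\ref{energy}) applies with $g_0=g$. Deforming $[0,s]$ to
$\Gamma$ proves the first claim.

The bound $A\lesssim L$ follows from Eqs.~(\ref{int1}) and~(\ref{JL}). For the
lower bound, note that on $\Gamma$ we have $|\arg(dz/m)|\le\pi/4$ and
$|\arg\sqrt Q|\le\pi/4$. The first angle stays away from $\pi/4$ where
$Y\le s/2$, and the second does so where $Y\ge s/2$. Hence
$\Re[dz/(m\sqrt Q)]\gtrsim|dz|/(Y\rho)$, and Eq.~(\ref{Awkb}) gives
$A\ge cL-CJ$. By Eq.~(\ref{JL}) this suffices when $Ms$ exceeds an absolute
constant.

Otherwise $Ms=s+|\lambda_n|\asymp1$ and $L\asymp s$. The function
$Z=f\chi/\chi(0)$ satisfies $Z'=1+2\eta Z$, so $(bZ)'=b-Z/m$. Since $bZ$
vanishes at both ends of $\Gamma$, Eq.~(\ref{milne}) gives
\[
A=\Im\int_0^s\frac Zm\,dx
=\frac{\mathcal W}{|\chi(0)|^2}\int_0^s\frac{f^2}{m}\,dx .
\]
On the central ray $s^2Q\lesssim1$, and $s^2Q\asymp1$ at heights between $s$
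and $2s$. The minimum property then gives $\mathcal W\asymp1/s$. In the
variable $\xi$ the potential is $O(1/[\xi(1-\xi)])$, and the data of $\chi$ at
$\xi=1/2$ are bounded, since $\chi'(s/2)=i\mathcal W$. Gronwall's inequality
gives $\chi(0)\lesssim1$ and $f(x)\asymp x$ on an interval $(0,cs)$. Thus
$A\gtrsim s$.

For the last claim, write $z=s\xi$ on $\Gamma$ and differentiate at fixed
$\xi$. Equations~(\ref{elem}), (\ref{cauchy}) and~(\ref{int1}) give
$A'\lesssim s^{-1}\int_\Gamma T+\int_\Gamma T/r\lesssim L/s+1\lesssim1$.
\end{proof}

At $\kappa=0$ we have $\eta=i\pi$. The first claim of Lemma~\ref{L2} can
therefore be written as
\begin{equation}
\pi(n-s)=\int_0^{\kappa(s)}A(s,k)\,dk .
\label{quant}
\end{equation}

\subsection{The Loop Equation}
\label{loop}

We return to $N$ levels. From now on $\Gamma$, $Q$ and $\eta$ are built on the
actual levels $E_0,E_n$, with $s=S$ and $\kappa=\kappa(S)$. We keep $S$ in a
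compact subset of $(0,\infty)$ and take $N$ large. By Eq.~(\ref{elem}),
$|\kappa'|\lesssim r/Y$. A derivative in $E_0$ or $E_n$ therefore costs at most
a factor $1/Y$ in Eq.~(\ref{cauchy}), even when the variation of $\kappa$ is
included.

The resolvent $y(z)=\sum_jK(z-E_j)$ obeys the cotangent identity
\begin{equation}
y'+y^2+\pi^2=2\sum_jF_jK(z-E_j).
\label{cot}
\end{equation}
It is the sum of $1/(z-E)$ over all periodic images of the levels. For every
configuration we thus have, on $\Gamma$,
\[
-\Im y\ge1/Y,\qquad |y'|\le|\Im y|/Y,\qquad |y''|\le2|\Im y|/Y^2 .
\]
The central object is $D=y-\eta$. By Lemma~\ref{L1} and Eq.~(\ref{wkb}),
\begin{equation}
-\Im D\gtrsim|\Im y|+R .
\label{D}
\end{equation}
Let $\Gamma_h$ be the part of $\Gamma$ with $Y\ge h$, where $h>0$ is small.

\begin{lemma}\label{L3}
For every configuration, $\Im\int_{\Gamma_h}y''D^{-2}dz\lesssim1$, uniformly in
$h$.
\end{lemma}

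\begin{proof}
The integrand is $O(1/s)$ on the top side and $O(1/(Y^2\rho))$ on $\Gamma_>$.
On $\Gamma_<$, replacing $D$ by $y$ changes it by $O(\rho)$. By
Eq.~(\ref{int1}), it remains to bound $\Im\int y''y^{-2}dz$ on a vertical
segment above a level, which we place at $0$.

The zeros $c_l$ of $y$ are real and simple, with $y'(c_l)<0$. The partial
fraction expansion of $\Theta=1/(zy)$ reads
\[
\Theta(z)=\sum_lp_l\frac{c_l}{c_l-z},\qquad
p_l=-\frac1{c_l^2y'(c_l)}>0,\qquad\sum_lp_l=\Theta(0)=1 .
\]
Put $\dot\Theta=z\Theta'$. On $z=iY$, termwise integration shows that
$\int_0^\infty|\Im\Theta|\,dY/Y$ and $\int_0^\infty|\dot\Theta|\,dY/Y$ are at
most $\pi/2$. Also $|\dot\Theta/\Theta|=|1+zy'/y|\le2$ and $|(1/y)'|\le1$. The
claim now follows from the identity
\[
\frac{y''}{y^2}\,dz=-\Big(\frac1y\Big)''dz
+2\Big[\Theta+\dot\Theta\Big(2+\frac{\dot\Theta}{\Theta}\Big)\Big]\frac{dY}Y .
\qedhere
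\]
\end{proof}

\begin{lemma}\label{L4}
Let $H=P_ne^{\beta V}$. For every $C^2$ function $\varphi$ with compact support
in $(0,\infty)$,
\begin{equation}
\Big|\int HA\varphi'\,ds\Big|\le C_0\int H\big[|\varphi|
+\eps^3A\,(|\varphi'|+\ell|\varphi''|)\big]ds .
\label{weak}
\end{equation}
\end{lemma}

\begin{proof}
For a function $G$ of $z$, $y(z)$, $E_0$ and $E_n$, define
\[
w_j=\Im\int_{\Gamma_h}K(z-E_j)G\,dz,\qquad
a_G=\Im\int_{\Gamma_h}\frac Gm\,dz,\qquad
B_G=\Im\int_{\Gamma_h}(y'+y^2+Q)G\,dz .
\]
For the choices below, $w_0-w_n=a_G+O(N^{-2})$, uniformly in $h$ and in the
configuration. We apply Eq.~(\ref{ibp}) to the field
$\varphi(S)e^{\beta V(S)}w$. By Eq.~(\ref{cot}) and $V'=-\kappa/2$,
\begin{equation}
\Big\langle e^{\beta V}\Big[\varphi\Big(\frac\beta2B_G+\dv w\Big)
-\varphi'a_G\Big]\Big\rangle=O(N^{-2}).
\label{master}
\end{equation}
Since $K''=-2KK'$, the divergence is
\begin{align}
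\dv w={}&\Im\int_{\Gamma_h}\Big[-y'G+\frac{y''}2\partial_yG
+\sum_{e=0,n}K(z-E_e)\partial_{E_e}G\Big]dz\notag\\
&+\Im\big[K(ih)\big(G(E_n+ih)-G(E_0+ih)\big)\big],
\label{div}
\end{align}
where $\partial_{E_e}$ is taken at fixed $z$ and $y$. The integrand of $w_j$ is
holomorphic near $\Gamma_h$, so the motion of the contour contributes only the
last term. We use three choices of $G$, together with the identity
\[
y'+y^2+Q=D'+D(y+\eta)=D'+D^2+2\eta D .
\]
All limits $h\to0$ below hold pointwise and boundedly at fixed $N$.

\emph{First choice: $G_1=1/D$.} Here
$B_{G_1}=\Im\int_{\Gamma_h}(D'/D+y+\eta)dz$. As $h\to0$ the first term
contributes $0$, because $\Im D<0$ and $D\sim1/(ih)$ at both ends. The second
contributes $-\pi$ for each of the $n-1$ interior levels and $-\pi/2$ for each
endpoint. The third contributes $n\pi$, by Lemma~\ref{L2}. Hence
\begin{equation}
B_{G_1}\to0\quad\text{for every configuration.}
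\label{B1}
\end{equation}
This cancellation removes the term of order $\beta$ from Eq.~(\ref{master}).
The $\partial_{E_e}$ terms in Eq.~(\ref{div}) are $O(\rho/(YR)^2)$, and the
boundary term is $O(1)$. Lemma~\ref{L3} and $y'=D'+\eta'$ therefore give
\begin{equation}
\dv w=-\Im\int_{\Gamma_h}\frac{\eta'}D\,dz+O(1).
\label{div1}
\end{equation}

The other two choices have the form $G=g/D^2$, with $g$ independent of $y$. For
these,
\begin{equation}
B_G=\Im\int_{\Gamma_h}\Big[g+\frac{g'+2\eta g}D-\Big(\frac gD\Big)'\Big]dz .
\label{Bg}
\end{equation}
Suppose that $g\lesssim t$, that its endpoint derivatives are $O(t/Y)$, and that
$Yt\to0$ as $Y\to0$. Then the boundary terms in Eqs.~(\ref{div})
and~(\ref{Bg}) vanish as $h\to0$, and Eq.~(\ref{D}) gives
\begin{equation}
\dv w\lesssim\int_\Gamma\frac t{YR},\qquad
a_G\lesssim\int_\Gamma\frac t{YR^2}.
\label{divg}
\end{equation}

\emph{Second choice: $G_2=b/D^2$.} By Eqs.~(\ref{ric}) and~(\ref{Bg}),
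$B_{G_2}=A-a_{G_1}+o(1)$. We may take $t=T$. Since $1/R\lesssim\ell$ by
Eq.~(\ref{elem}), Eqs.~(\ref{int2}) and~(\ref{divg}) give $\dv w\lesssim J$ and
$a_{G_2}\lesssim\ell J$.

\emph{Third choice: $G_3=q/D^2$,} where
\[
q=\frac{\eta'}{2(\eta-p)},\qquad p=\frac1{z-E_0}+\frac1{z-E_n}.
\]
As in Eq.~(\ref{D}), $\Im(\eta-p)\gtrsim R$, so we may take $t=\rho/(YR)$. This
gives $\dv w\lesssim1$ and $a_{G_3}\lesssim J$. In Eq.~(\ref{Bg}) we have
$q'+2\eta q=\eta'+(q'+2pq)$, and $(q'+2pq)/D\lesssim\rho/(YR)^2$. Furthermore
$\Im\int q\,dz\lesssim1$. Indeed, $q\lesssim\rho$ on $\Gamma_<$, while on
$\Gamma_>$ we have $2q=[\ln(\eta-p)]'+O(1/(Y^2\rho))$, and the argument of
$\eta-p$ stays in $(0,\pi)$. Hence
\begin{equation}
B_{G_3}=\Im\int_{\Gamma_h}\frac{\eta'}D\,dz+O(1).
\label{B3}
\end{equation}

Now add Eq.~(\ref{master}) for $G_1$, $G_2$ and $G_3$, with the test functions
$\varphi$, $-2\varphi'/\beta$ and $2\varphi/\beta$ respectively. The integrals
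in Eqs.~(\ref{div1}) and~(\ref{B3}) cancel, and so do the terms
$\varphi'a_{G_1}$. Letting $h\to0$ and using Eq.~(\ref{B1}), we obtain
\[
\big|\langle e^{\beta V}A\varphi'\rangle\big|\lesssim
\Big\langle e^{\beta V}\Big[\Big(1+\frac1\beta\Big)|\varphi|
+\frac J\beta(|\varphi'|+\ell|\varphi''|)\Big]\Big\rangle+O(N^{-2}).
\]
By Eqs.~(\ref{elem}) and~(\ref{JL}) and Lemma~\ref{L2},
$J/\beta\lesssim\eps^3A$. After this substitution all the averaged functions
are continuous functions of $S$ with compact support, and we let $N\to\infty$.
\end{proof}

\subsection{From Averages to the Density}
\label{point}

We now prove the Theorem. In Steps 1--3 we assume $\eps\le\eps_0$, where
$\eps_0$ is small and depends only on $\min(\beta,1)$.

\emph{Step 1: $H$ is nearly constant on short intervals.} Put
$\theta=\beta^{-1/3}\eps$, so that $\theta$, $\beta\theta^2$ and
$\eps^3/\theta$ are all $O(\eps)$. Fix a smooth, even, log-concave probability
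density supported in $[-1,1]$. Given $t>0$, let $u=\theta\ell(t)$, let $\zeta$
be this density rescaled to $[-u,u]$, and denote convolution with $\zeta$ by a
bar.

On $|s-t|\le20u$ the functions $A$ and $\ell$ are constant up to a factor
$1+O(\eps)$. Since $V''\lesssim\ell^{-2}$, we also have $H=(1+O(\eps))H_0$
there, where $H_0$ is obtained by replacing $V$ with its tangent at $t$. The
function $H_0$ is log-concave. Call $t$ \emph{regular} if
\[
\int_{|s-t|\le10u}H\,ds\le100\,u\,\bar H(t).
\]

The point $t=n$ is regular. Indeed, $\bar P_n$ is log-concave with mean $n$, and
a log-concave density is at most $e$ times its value at the
mean~\cite{Fradelizi}. So the integral of $P_n$ over $|s-n|\le10u$ is at most
$22e\,u\bar P_n(n)<60\,u\bar P_n(n)$. On this interval $H=(1+O(\eps))P_n$.

Suppose that $t$ is regular, and put $\mu=\bar H(t)$. In Eq.~(\ref{weak}) take
$\varphi'(s)=\zeta(s-t)-\zeta(s-t')$ with $|t'-t|\le9u$. The right side is
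\[
O\big(\mu A\,[u/A+\eps^3+\eps^3/\theta]\big)=O(\eps\mu A).
\]
Hence $\bar H_0=(1+O(\eps))\mu$ within distance $9u$ of $t$. Log-concavity gives
\[
H_0(s)\ge\min_\pm\bar H_0(s\pm u),\qquad
\bar H_0(s)^2\ge H_0(s)\min_{|s'-s|\le2u}H_0(s').
\]
The first inequality bounds $H_0$ from below within distance $8u$, and the
second then bounds it from above within distance $6u$. Thus
\begin{equation}
H(s)=(1+O(\eps))\,\mu\qquad\text{for }|s-t|\le6u .
\label{flat}
\end{equation}
Concavity of $\ln H_0$ extends the upper bound to $|s-t|\le20u$. For small
$\eps_0$, every point within distance $u$ of $t$ is therefore regular. Since
$u$ is bounded below on compact sets, all $t>0$ are regular, and
Eq.~(\ref{flat}) holds around each of them.

\emph{Step 2: comparison of distant points.} Let $\tau(s)=\int_n^sdt/A(t)$. Take
$s_1<s_2$, and let $\zeta_1,\zeta_2$ be the kernels of Step 1 centered at these
points. If their supports overlap, Eq.~(\ref{flat}) already compares $H(s_1)$
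with $H(s_2)$. Otherwise define $\Phi\ge0$, with compact support, by
$\Phi'=\zeta_1-\zeta_2$. Insert $\varphi=e^{\pm2C_0\tau}\Phi$ in
Eq.~(\ref{weak}), and note that
\[
\pm A\varphi'=e^{\pm2C_0\tau}(\pm A\Phi'+2C_0\Phi).
\]
On the right side of Eq.~(\ref{weak}) the coefficient of
$He^{\pm2C_0\tau}\Phi$ is $C_0+O(\eps^3)\le2C_0$, because $A'\lesssim1$ and
$\ell\lesssim A$. This term is absorbed by the left side. Let $X_1,X_2$ be the
values of $HAe^{\pm2C_0\tau}$ at $s_1,s_2$. By Eq.~(\ref{flat}), the remaining
terms give $\pm(X_1-X_2)\le C\eps(X_1+X_2)$. We use both signs, and
$(\ln A)'\lesssim\tau'$, to conclude that
\begin{equation}
\ln\frac{H(s)}{H(n)}\lesssim\eps+|\tau(s)| .
\label{Htau}
\end{equation}

\emph{Step 3: size of the error and normalization.} Put $\Delta=|s-n|$. For
$s\ge n/2$, Eq.~(\ref{elem}) gives $M\lesssim\min(s,1+\Delta)$, so
$1/A\lesssim1/\ln[2+n/(1+\Delta)]$. For $s\le n/2$ it gives $1/A\lesssim n/s$.
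Hence $\tau\lesssim\omega_n$. The logarithmic derivative $(n-1-s)/s$ of
$s^{n-1}e^{-s}$ obeys the same two bounds. Consequently both $P_n$ and $W_n$
have the form
\begin{equation}
\mathrm{const}\cdot\exp\big[-\beta V+O(\eps+\omega_n)\big].
\label{both}
\end{equation}

Next we compare $\omega_n$ with $V$. By Eq.~(\ref{int1}),
$A(s,k)\lesssim\ln(2+s)$, so Eq.~(\ref{quant}) gives
$|\kappa|\gtrsim\Delta/\ln(2+s)$. Thus $V\gtrsim\Delta^2/\ln(2+n+s)$. If
$\Delta\le\sqrt n$, the first term of $\omega_n$ is
$O(\Delta/\ln(n+1))=O(\sqrt{V/\ln(n+1)})$. If $\Delta\ge\sqrt n$, it is
$O(\Delta)=O(V/\ln(n+1))$. The second term is $O(V/n)$, because
$\lambda_n\ge n^2/3$ for $s\le n/2$. Altogether
\begin{equation}
\omega_n\lesssim\eps^{3/2}(1+\beta V).
\label{omV}
\end{equation}
This proves the second inequality in Eq.~(\ref{main}), and it does not require
$\eps\le\eps_0$.

Since $V$ is convex with minimum $V(n)=0$, a dilation about $s=n$ shows that,
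for $0<t<1$,
\[
\frac1{1+t}\int e^{-\beta V}\le\int e^{-(1+t)\beta V}
\le\int e^{-(1-t)\beta V}\le\frac1{1-t}\int e^{-\beta V}.
\]
By Eq.~(\ref{omV}), both constants in Eq.~(\ref{both}) equal
$(1+O(\eps))/\int e^{-\beta V}$. This proves the first inequality in
Eq.~(\ref{main}). Both densities also lie between the two functions
$e^{-\beta V\pm C\eps(1+\beta V)}/\int e^{-\beta V}$, whose integrals are
$1+O(\eps)$. This proves Eq.~(\ref{TV}).

\emph{Step 4: the case $\eps>\eps_0$.} This case does not occur for large
$\beta$, and for each $\beta$ it involves finitely many $n$. So we fix $\beta$
and $n$. Equation~(\ref{TV}) is then trivial, and we must show that
$\ln(P_n/W_n)=O(1+\omega_n)$. On compact sets this follows from continuity and
positivity. As $s\to0$, Eq.~(\ref{mono}) and log-concavity give
$cs^\alpha\le P_n\le C$, which suffices.

For $s\to\infty$, Eq.~(\ref{values}) gives
$\ln W_n=-\beta\pi^2s^2/16+O(s)$. The quantity in Eq.~(\ref{count}) increases
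with $n$. Bound it from below by Eq.~(\ref{gap}), and from above by its value at
a larger order to which Steps 1--3 apply. This shows that Eq.~(\ref{gap}) holds
for our $n$ as well. For large $s$, log-concavity gives
$P_n(s+1)/2\le\langle(S-s)_+\rangle\le CP_n(s)$. Hence
$\ln P_n=-\beta\pi^2s^2/16+O(s)$, and the Theorem is proved. \qed

\section{Comparison with Wigner-like Surmises}
\label{compare}

We first fix $n$ and let $\beta\to\infty$. The Theorem gives
\begin{equation}
\lim_{\beta\to\infty}\frac1\beta\ln P_n(s)
=\frac12\int_n^s\lambda_n^1\Big(\frac{\pi^2u^2}4\Big)\frac{du}u,
\qquad s>0 .
\label{cold}
\end{equation}
Any limit of this kind obtained from generalized Wigner-Dyson distributions is a
linear combination of $1$, $\ln s$ and $s^2$, however their parameters depend on
$\beta$. Agreement with Eq.~(\ref{cold}) would make $\lambda_n$ affine in $s^2$,
which Eq.~(\ref{values}) excludes. So no distribution of that family satisfies
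Eq.~(\ref{main}) in place of $W_n$, for any order.

With the exponent $\alpha$ of Eq.~(\ref{GWD}) and mean $n$, the limit amounts to
the replacement
\[
\lambda_n(s)\ \longrightarrow\ n(n+1)(1-s^2/n^2).
\]
The Wigner surmise is thus the chord of the spheroidal eigenvalue, as a function
of $s^2$, between $s=0$ and $s=n$. For $n=1$ the chord has slope $-2$.
Differentiating Eq.~(\ref{ray}) gives the true slope $-\pi^2/5\approx-1.97$ at
$s=0$ and $-\pi^2/[2\Cin(2\pi)]\approx-2.02$ at $s=1$, where
$\Cin(x)=\int_0^x(1-\cos t)\,dt/t$. This accounts for the accuracy of the
original surmise at large $\beta$.

For general $n$ the same calculation gives $V_n''(n)=\pi^2/[2\Cin(2\pi n)]$. By
Eq.~(\ref{TV}), $P_n$ approaches a Gaussian of variance
$2\Cin(2\pi n)/(\beta\pi^2)$, as the harmonic approximation of the log-gas
suggests. The surmise gives $n/[\beta(n+1)]$ instead.

Now fix $\beta$ and let $n\to\infty$. For $|k|\le1$ and $s\ge1$,
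Eq.~(\ref{Awkb}) gives $A(s,k)=\pi^{-1}\ln s+O(1)$. By Eq.~(\ref{quant}),
\[
V_n(s)=\frac{\pi^2(s-n)^2}{4\ln n}\Big[1+O\Big(\frac1{\ln n}\Big)\Big],
\qquad|s-n|\le\frac{\ln n}{20}.
\]
Convexity controls the remaining values of $s$. So $P_n$ approaches, in total
variation, a Gaussian of variance $2\ln n/(\beta\pi^2)$, in agreement with
Refs.~[\onlinecite{French}] and~[\onlinecite{Nik}]. The variance of
Eq.~(\ref{GWD}) tends to $1/\beta$, so its total variation distance from $P_n$
tends to the maximal value. The refitted surmise of Ref.~[\onlinecite{Shir}]
has the right width, but it changes both tails. Table~\ref{tab} summarizes the
comparison.

\begin{table}[h]
\begin{tabular}{|l|c|c|c|}
\hline
 & power of $s$ at $0$ & variance & coefficient of $-s^2$ at $\infty$\\ \hline
Eq.~(\ref{GWD}) & $\beta n^2/2$ & $1/\beta$ & $\beta/4$\\ \hline
Ref.~[\onlinecite{Shir}] & $\beta\pi^2n^2/(4\ln n)$ & $2\ln n/(\beta\pi^2)$
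 & $\beta\pi^2/(8\ln n)$\\ \hline
Eq.~(\ref{W}) & $\beta n^2/2$ & $2\ln n/(\beta\pi^2)$ & $\beta\pi^2/16$\\ \hline
\end{tabular}
\caption{Leading behavior of the three formulas at large $n$, for unit mean
level density.}
\label{tab}
\end{table}

\section{Conclusion and Discussion}
\label{conclusion}

We have shown that the density of the $n$th order spacing is approximated by
the law of uncorrelated levels multiplied by the Boltzmann factor of a
spheroidal energy. The result concerns the bulk of infinitely large matrices.
Its error is bounded for all $n$ and $s$, and it vanishes in the sense of
Eqs.~(\ref{main}) and~(\ref{TV}) when either $n$ or $\beta$ becomes large.

The constants in the Theorem have not been evaluated. It therefore gives no
numerical guarantee at small order for $\beta=1,2,4$, where the exact
determinantal formulas are available. We also do not claim that the power $1/3$
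in $\eps$ is optimal.

The loop equation in Sec.~\ref{loop} was estimated by bounds that hold for every
configuration of levels. Evaluating the averages of these terms should give the
correction of order $\omega_n$. Pinning three levels in place of two would lead
to the higher order gap ratios. Both extensions remain open here.

\end{document}
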